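\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[headings]{fullpage}
\usepackage{paralist}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\kk}{\Bbbk}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bF}{\mathbf F}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}
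\newcommand{\av}{\operatorname{av}}
\newcommand{\defi}[1]{{\bfseries\upshape #1}}

\title{Sizes of free resolutions over an arbitrary local ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Buchsbaum--Eisenbud--Horrocks bounds, the total rank
inequality, and the Evans--Griffith syzygy theorem all fail for perfect
modules over non-Noetherian unique factorization domains. In characteristic
zero, any $n\geq4$ integers that are all at least $4n$ are the syzygy ranks of a
perfect module of grade $n$, and there are nonfree syzygies of rank two,
finite projective dimension, and arbitrarily high order. In every
characteristic, there are perfect ideals of grade $n$ whose Betti numbers are
at most $36n^2$. The main ingredient is a positivity theorem for the
cohomology of the variety of exact complexes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

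Let $R$ be a commutative local ring, not necessarily Noetherian. A nonzero
$R$-module $M$ is \defi{perfect of grade $n$} if it is annihilated by an
$R$-regular sequence of length $n$ and has a minimal free resolution
\[
0\gets M\gets R^{b_0}\gets R^{b_1}\gets\cdots\gets R^{b_n}\gets0 .
\]
The rank of its $i$th syzygy module is $r_i(M):=b_i-b_{i+1}+\cdots\pm b_n$.
Thus $b_i=r_i+r_{i+1}$, where $r_0=r_{n+1}=0$. The basic examples are the
modules of finite length over a regular local ring of dimension $n$.

Berkesch, Erman, Kummini, and Sam \cite{BEKS} determined the Betti sequences
of these examples up to scalar multiple, and found that positivity of the
$r_i$ is the only constraint. What remains is the question of how small the
ranks themselves can be. Buchsbaum and Eisenbud \cite{BE} and Horrocks
\cite[Problem~24]{Ha} proposed that the Koszul complex is extremal:
\begin{equation}\label{eq:BEH}
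r_i(M)\geq\binom{n-1}{i-1},\qquad b_i(M)\geq\binom ni,\qquad
\sum_ib_i(M)\geq2^n .
\end{equation}
Over Noetherian rings containing a field, the third inequality is a theorem of
Walker \cite{Wa} and VandeBogert--Walker \cite{VW}. Its extension to complexes
is false \cite{IW}, although it holds over regular rings of characteristic
two \cite{V}. The first two inequalities are open. The general lower bound
for an individual rank is linear, and it comes from the syzygy theorem of
Evans and Griffith \cite{EG}. See \cite{BG} for a survey.

The algebraic theory of finite free resolutions needs no chain condition. The
exactness criterion, the Buchsbaum--Eisenbud multipliers, and the
Auslander--Buchsbaum formula are available over all commutative rings
\cite{No}, as is the comparison with a Koszul complex that suggested
\eqref{eq:BEH}. Generic resolutions are also constructed in this
generality~\cite{Br}. One may therefore ask whether \eqref{eq:BEH} is a
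consequence of commutativity and exactness alone. We show that it is not, and
that above a polynomial threshold there are essentially no constraints on the
ranks.

Our examples are graded. We call a graded algebra $R=\bigoplus_{d\geq0}R_d$
over a field $\kk$ \defi{locally finite} if $R_0=\kk$ and each $R_d$ is finite
dimensional. For a graded perfect module we require the resolution and the
regular sequence to be homogeneous. Localizing at $R_{>0}$ gives a perfect
module over a local ring with the same Betti numbers.

\begin{theorem}\label{thm:main}
Let $\kk$ be a field, let $n\geq4$, and let $r_1,\dots,r_n$ be positive
integers. Assume that one of the following holds:
\begin{enumerate}[\rm (i)]
\item $\kk$ has characteristic zero, and $r_i\geq4n$ for all $i$.
\item $r_i\geq18n^2$ for $1<i<n$, and $(r_1,r_n)\neq(1,1)$.
\end{enumerate}
Then there are a locally finite graded $\kk$-algebra $R$, which is a unique
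factorization domain, and a graded perfect $R$-module $M$ of grade $n$ such that
$r_i(M)=r_i$ for all $i$.
\end{theorem}

No passage to a scalar multiple is involved. For instance, in characteristic
zero there is a perfect module of grade $n$ with Betti sequence
\[
(4n,\,8n,\,8n,\,\dots,\,8n,\,4n).
\]
Its total rank $8n^2$ is less than $2^n$ when $n\geq10$. When $n\geq18$, it has
$b_i<\binom ni$ for every $i$ with $2\leq i\leq n-2$. In any characteristic,
there is a cyclic perfect module with Betti sequence
\[
(1,\,18n^2+1,\,36n^2,\,\dots,\,36n^2,\,18n^2+2,\,2).
\]
The threshold in (i) is optimal up to the constant factor, and the exception
in (ii) is necessary; see Remark~\ref{rmk:sharp}. Part (ii) also settles the
analogue, for arbitrary local rings, of \cite[Question~3.5]{BEKS}: large
values of $b_0$ and $b_n$ force no growth at all in $b_2,\dots,b_{n-2}$.

We emphasize that \emph{Theorem~\ref{thm:main} does not settle the
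Buchsbaum--Eisenbud--Horrocks Conjecture for Noetherian rings}. It shows that
any proof of that conjecture, or of any superlinear lower bound for a single
Betti number, must use a finiteness property of the ring. Note also that the
content of the theorem lies in the regular sequence. If one asks only that the
annihilator have height $n$, then a valuation ring gives a trivial
counterexample.

The proof has two parts. We first show that, for a suitable grading, the
cohomology of the variety of exact complexes with the given ranks is
positively graded in cohomological degrees at most $n-2$. We then kill this
cohomology by adjoining variables. All of the variables have positive degree,
so no entry of a differential ever becomes a unit.

The idea of forcing exactness by adjoining variables is due to Hochster
\cite{Ho} and Bruns \cite{Br}. The use of Bott's theorem on varieties of
complexes follows Pragacz--Weyman \cite{PW}. The closest precedent is Weyman's
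construction of generic resolutions of length three \cite{We}, in which the
first cohomology group of the exact locus is killed. To treat higher cohomology
in all characteristics we work with cosimplicial algebras, as in To\"en's
theory of affine stacks \cite{To}.

\subsection*{Syzygies of rank two}
The syzygy theorem \cite{EG} states that, over a Noetherian local domain
containing a field, a nonfree $i$th syzygy of finite projective dimension has
rank at least $i$. The examples above respect this bound. In characteristic
zero, however, it can fail as well.

\begin{theorem}\label{thm:ranktwo}
Let $\kk$ be a field of characteristic zero and let $s\geq2$. There are a
locally finite graded $\kk$-algebra $R$, which is a unique factorization
domain, and a graded perfect $R$-module $M$ of grade $2s+1$ whose $(s+1)$st
syzygy module has rank two.
\end{theorem}

This syzygy module has projective dimension $s$, so it is not free, and the
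rank predicted by \eqref{eq:BEH} is at least $\binom{2s}{s}$. Rank two is the
least possible, since a finitely generated reflexive module of rank one over a
unique factorization domain is free.

We end by identifying a finiteness property that suffices for the total rank
inequality. The proof is an adaptation of Walker's.

\begin{proposition}\label{prop:growth}
Let $R$ be a locally finite graded algebra over a field of characteristic
different from two, and assume that $\limsup_d(\dim R_d)^{1/d}\leq1$. Then
every graded perfect $R$-module $M$ of grade $n$ satisfies
$\sum_ib_i(M)\geq2^n$.
\end{proposition}

Thus, outside characteristic two, the total rank inequality holds over graded
rings of subexponential growth, Noetherian or not, and it fails once the
growth condition is dropped.

\subsection*{Notation}
All rings are commutative, and $\kk$ is a field. A \defi{weight} of length $r$
is a nonincreasing sequence $x=(x_1,\dots,x_r)$ of integers. We set
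$|x|:=\sum_ax_a$ and $\av(x):=|x|/r$. For a vector space or vector bundle $V$
of rank $r$, we write $\nabla_xV$ for the induced module of highest weight $x$,
so that $\nabla_{(p,0,\dots,0)}V=\Sym^pV$.

\section{Passage from cosimplicial algebras to perfect modules}
\label{sec:cosimp}

Let $A=A^\bullet$ be a cosimplicial object in $\ZZ$-graded commutative
$\kk$-algebras; we call this a \defi{graded cosimplicial algebra}. We write
$H^j(A)$ for the cohomology of the associated cochain complex. In particular,
$H^0(A)$ is the subring of $A^0$ on which the two cofaces
$\partial^0,\partial^1\colon A^0\to A^1$ agree.

\begin{definition}\label{def:positive}
We say that $A$ is \defi{$m$-positive} if $H^0(A)_0=\kk$ and, for
$0\leq j\leq m$, the space $H^j(A)_d$ is finite dimensional for all $d$ and is
zero whenever $d\leq0$ and $(j,d)\neq(0,0)$.

We say that $A$ is \defi{factorial} if $A^0$ and $A^1$ are unique factorization
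domains with unit group $\kk^\times$ and, for each of the two cofaces, the
$A^0$-algebra $A^1$ is isomorphic to $A^0\otimes_\kk E$ for some geometrically
integral $\kk$-algebra $E$.
\end{definition}

\begin{lemma}\label{lem:kill}
Let $A$ be $m$-positive and factorial. There is a map $A\to B$ of graded
cosimplicial algebras such that $H^j(B)=0$ for $1\leq j\leq m$ and $H^0(B)$ is
a locally finite unique factorization domain.
\end{lemma}

\begin{proof}
Fix $1\leq j\leq m$ and $d>0$. We first kill the space $V:=H^j(A)_d$. Let $C$
be the cosimplicial vector space whose normalized complex is the identity map
$V\to V$ in cohomological degrees $j-1$ and $j$, and let $C'\subseteq C$
correspond to the term in degree $j$. Both lie in internal degree $d$.
Choosing normalized cocycles that represent a basis of $V$ gives a map
$C'\to A$. Working levelwise, set
\[
A':=A\otimes_{\Sym C'}\Sym C .
\]
Each level of $A'$ is a polynomial ring over the same level of $A$. Filtering
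by degree in the new variables gives a filtration of $A'/A$ with quotients
$A\otimes_\kk\Sym^p(C/C')$ for $p\geq1$. By the Eilenberg--Zilber and K\"unneth
theorems,
\[
H^a\bigl(A\otimes\Sym^p(C/C')\bigr)=
\bigoplus_{u=0}^aH^u(A)\otimes H^{a-u}\bigl(\Sym^p(C/C')\bigr).
\]
The second factors are finite dimensional and lie in internal degree $pd$.

Let $a\leq m$. Since $A$ is $m$-positive, the displayed space is finite
dimensional in each internal degree and vanishes in degrees less than $pd$.
Hence $H^a(A'/A)_e$ is finite dimensional for all $e$ and vanishes for $e<d$.
For $e=d$ only $p=1$ contributes, so $H^a(A'/A)_d$ is $V$ if $a=j-1$ and is
zero otherwise. Comparison with $0\to C'\to C\to C/C'\to0$ shows that the
connecting map $H^{j-1}(A'/A)_d\to H^j(A)_d$ is an isomorphism. The long exact
sequence now shows that $A'$ is $m$-positive, that $H^j(A')_d=0$, and that
\[
H^a(A)_e\longrightarrow H^a(A')_e
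\text{ is bijective for $a\leq m$, $e\leq d$, and $(a,e)\neq(j,d)$.}
\]

Apply this construction for $d=1$ and $j=1,\dots,m$, then for $d=2$ and
$j=1,\dots,m$, and so on. Let $B$ be the direct limit. Each space $H^a(-)_e$
with $a\leq m$ stabilizes after finitely many steps. Thus $B$ is $m$-positive
and $H^j(B)=0$ for $1\leq j\leq m$. In particular, $H^0(B)$ is locally finite.

The rings $B^0$ and $B^1$ are polynomial rings over $A^0$ and $A^1$. Each coface
is injective on $C/C'$, being split by a codegeneracy. It follows that, for
either coface, $B^1$ is a polynomial ring over $A^1\otimes_{A^0}B^0$. So $B$ is
factorial, and both cofaces take prime elements of $B^0$ to prime elements of
$B^1$.

Let $0\neq f\in H^0(B)$, and let $p$ be a prime factor of $f$ in $B^0$. Since
$\partial^0f=\partial^1f$, we have $\partial^0p=c\,\partial^1q$ for some prime
factor $q$ of $f$ and some $c\in\kk^\times$. Applying the codegeneracy gives
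$p=cq$, and hence $\partial^0p=\partial^1p$. Every divisor of $f$ in $B^0$
therefore lies in $H^0(B)$, so $H^0(B)$ is a unique factorization domain.
\end{proof}

\begin{proposition}\label{prop:perfect}
Let $n\geq3$, and let $A$ be $(n-2)$-positive and factorial. Let
$b_0,\dots,b_n$ be positive integers. For $1\leq i\leq n$, let $\varphi_i$ be a
$b_{i-1}\times b_i$ matrix over $H^0(A)$ whose entries are homogeneous of a
common positive degree. Assume that these matrices form a complex $\bF$ that is
exact, in all positions, over $A^0$. Then $(b_0,\dots,b_n)$ is the Betti
sequence of a graded perfect module of grade $n$ over a locally finite unique
factorization domain.
\end{proposition}

\begin{proof}
Take $B$ as in Lemma~\ref{lem:kill} with $m=n-2$, and set $T:=H^0(B)$. View
$\bF$ as a complex of free $T$-modules in cohomological degrees $-n,\dots,0$,
and view $B$ as a cochain complex of $T$-modules. The complex $\bF$ is split
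exact over $A^0$, and hence over each level of $B$. So the total complex
$\bF\otimes_TB$ is exact, and
\[
H^a(\bF)\cong H^{a-1}(\bF\otimes_TB/T).
\]
The complex $B/T$ has no cohomology in degrees less than $n-1$, so
$\bF\otimes_TB/T$ has none in degrees less than $-1$. Thus $H^a(\bF)=0$ for
$a<0$; that is, $\bF$ is a free resolution over $T$. It is minimal because its
entries have positive degree. The same argument applies to the transposed
matrices, and gives $H^i(\bF^*)=0$ for $i<n$.

It remains to find the regular sequence. We use two theorems of McCoy, valid
over any ring (see \cite{No}). First, if a map of finite free modules is
injective, then its ideal of maximal minors has zero annihilator. Second, a
polynomial whose coefficients generate an ideal with zero annihilator is a
nonzerodivisor.

Let $f_1,\dots,f_q$ be the $b_0\times b_0$ minors of $\varphi_1$; they
annihilate its cokernel. Adjoin variables $t_{cu}$ of degree one, for
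$1\leq c\leq n$ and $1\leq u\leq q$, and set
\[
x_c:=\sum_ut_{cu}f_u,\qquad
T_c:=T[t_{c'u}\mid c'\leq c]/\langle x_1,\dots,x_c\rangle .
\]
Suppose that $c<n$ and that $H^i(\bF^*\otimes T_c)=0$ for $i<n-c$, as is the
case for $c=0$. Then $\varphi_1^*$ is injective over $T_c$, so $x_{c+1}$ is a
nonzerodivisor on $T_c[t_{c+1,1},\dots,t_{c+1,q}]$. The long exact sequence
gives $H^i(\bF^*\otimes T_{c+1})=0$ for $i<n-c-1$. By induction,
$x_1,\dots,x_n$ is a regular sequence in $R:=T[t_{cu}]$. The cokernel of
$\varphi_1$ over $R$ is the desired module.
\end{proof}

\section{Homogeneous bundles with cohomology in low degree}
\label{sec:bundles}

Let $x$ and $y$ be weights of lengths $r$ and $r'$. Let $\Gr$ be the
Grassmannian of $r'$-dimensional subspaces of $\kk^{r+r'}$, with tautological
subbundle $\cS$ and quotient bundle $\cQ$. We set
\[
H^j(x,y):=H^j(\Gr,\nabla_x\cQ\otimes\nabla_y\cS^*).
\]
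Passing to the dual vector space shows that $\dim H^j(x,y)=\dim H^j(y,x)$.

Let $\Fl$ be the variety of complete flags in $\kk^{r+r'}$. For
$\nu\in\ZZ^{r+r'}$ let $\cL(\nu)$ be the corresponding line bundle, indexed so
that it has nonzero sections exactly when $\nu$ is nonincreasing. In that case
its higher cohomology vanishes, by Kempf's theorem \cite[II.4.5]{Ja}. Applying
this on the fibers of $\Fl\to\Gr$ gives
\begin{equation}\label{eq:nu}
H^j(x,y)=H^j(\Fl,\cL(\nu)),\qquad\text{where }
\nu:=(x_1,\dots,x_r,-y_{r'},\dots,-y_1).
\end{equation}
In characteristic zero, Bott's theorem \cite[II.5.5]{Ja} says that this space
is nonzero if and only if the integers $\sigma_a:=\nu_a-a$ are distinct and
there are exactly $j$ pairs $a<c$ with $\sigma_a<\sigma_c$. The following
substitute holds in every characteristic.

\begin{lemma}\label{lem:window}
Suppose that $H^j(x,y)\neq0$, and let $\nu$ be as in \eqref{eq:nu}. Then there
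is a weight $\mu$ such that $|\mu|=\sum_a\nu_a$, $\mu_1\geq\nu_1$, and
$\mu_a=\nu_a$ unless $r-j<a\leq r+j$.
\end{lemma}

\begin{proof}
Let $\eta\in\ZZ^{r+r'}$ satisfy $H^i(\Fl,\cL(\eta))\neq0$. If $\eta$ is
nonincreasing, then $i=0$. Otherwise choose an ascent, that is, an index $a$
with $\eta_a<\eta_{a+1}$. Let $\alpha_a$ be the vector with $1$ in position
$a$, $-1$ in position $a+1$, and $0$ elsewhere, and let $p$ be the
corresponding $\mathbb P^1$-fibration of $\Fl$. Since $\cL(\eta)$ has negative
degree on the fibers of $p$,
\[
H^i(\Fl,\cL(\eta))=H^{i-1}(\Fl,p^*R^1p_*\cL(\eta)).
\]
The bundle $p^*R^1p_*\cL(\eta)$ has a filtration with quotients
$\cL(\eta+c\alpha_a)$ for $0<c<\eta_{a+1}-\eta_a$ \cite[II.5.2]{Ja}. Hence
$H^{i-1}(\Fl,\cL(\eta+c\alpha_a))\neq0$ for some $c>0$.

Starting from $\nu$, we reach a nonincreasing sequence $\mu$ after exactly $j$
such moves. No move changes the sum or decreases the first entry. The only
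possible ascent of $\nu$ is $r$, and a move at $a$ can create new ascents only
at $a\pm1$. So the $u$th move takes place within distance $u-1$ of $r$, and
only the positions $r-j+1,\dots,r+j$ can change.
\end{proof}

Fix an integer $m\geq1$. For a weight $x$ of length $r>m$, define
\begin{align*}
\beta(x)&:=x_{r-m}, & P(x)&:=\sum_{a\leq r-m}(x_a-\beta(x)),\\
h(x)&:=\beta(x)-x_r, & D(x)&:=\sum_{a>r-m}(\beta(x)-x_a).
\end{align*}
Then $h(x)$, $P(x)$, and $D(x)$ are nonnegative integers, and
\begin{equation}\label{eq:av}
\av(x)=\beta(x)+\frac{P(x)-D(x)}{r}.
\end{equation}

\begin{lemma}\label{lem:estimates}
Suppose that $H^j(x,y)\neq0$, where $j\leq m<r'$.
\begin{enumerate}[\rm (a)]
\item We have $|x|+r\beta(y)+D(y)\geq\max\{0,\,x_1+\beta(y)\}$. If $j=0$, then
$\av(x)+\beta(y)\geq h(y)$.
\item If $r>m$, then $g:=\beta(x)+\beta(y)$ satisfies
\[
g\geq0,\qquad |D(x)-D(y)|\leq mg,\qquad D(x)\leq mg+j\,h(x).
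\]
\item In characteristic zero, $\sum_a\max\{0,\,-x_a-\beta(y)\}\leq j$. In
particular, if $r>m$, then $D(x)\leq mg+j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\mu$ as in Lemma~\ref{lem:window}. It agrees with $\nu$ in all positions
after $r+m$, and $\mu_{r+m+1}=-\beta(y)$.

For (a), the first $r+m$ entries of $\mu$ and of $\nu$ have the same sum, so
\[
|x|+r\beta(y)+D(y)=\sum_{a\leq r+m}(\mu_a+\beta(y)).
\]
Every term on the right is nonnegative, and the first is at least
$x_1+\beta(y)$. If $j=0$, then $\nu$ is nonincreasing, so
$\av(x)\geq x_r\geq-y_{r'}=h(y)-\beta(y)$.

For (b), we have $\mu_{r-m}=\beta(x)$, whence $g\geq0$. The $2m$ entries of
$\mu$ in positions $r-m+1,\dots,r+m$ lie between $-\beta(y)$ and $\beta(x)$.
Their sum is the same as for $\nu$, so
\[
-2m\beta(y)\leq m\beta(x)-D(x)-m\beta(y)+D(y)\leq2m\beta(x).
\]
This says that $|D(x)-D(y)|\leq mg$. For $a\leq r-j$ we have
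$x_a=\mu_a\geq-\beta(y)$, and so $\beta(x)-x_a\leq g$. Each of the other $j$
terms of $D(x)$ is at most $h(x)$.

For (c), let $a\leq r$, and let $\pi_a$ be the number of indices $c>r$ with
$\sigma_a<\sigma_c$. By Bott's theorem $\sum_a\pi_a=j\leq m$. In particular,
$\sigma_1,\dots,\sigma_r$ all exceed $\sigma_{r+m+1}$. The numbers $\sigma_c$
with $a<c\leq r$ or $r+\pi_a<c\leq r+m+1$ are therefore distinct integers in
the interval $[\sigma_{r+m+1},\sigma_a)$. Hence
\[
\sigma_a-\sigma_{r+m+1}\geq(r-a)+(m+1-\pi_a),
\]
which says that $-x_a-\beta(y)\leq\pi_a$. This gives the first assertion. The
second follows because $\beta(x)-x_a=g+(-x_a-\beta(y))$.
\end{proof}

\section{Cohomology of the variety of exact complexes}
\label{sec:variety}

Fix $\ell\geq2$ and positive integers $r_1,\dots,r_\ell$ and
$w_1,\dots,w_{\ell-1}$. Set $r_0=r_{\ell+1}=w_0=w_\ell=0$, and let
\[
F_i:=\kk^{r_i}\oplus\kk^{r_{i+1}}\quad(0\leq i\leq\ell),\qquad
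e_i:=\frac{w_{i-1}+w_i}{r_i}\quad(1\leq i\leq\ell).
\]
Each $e_i$ is positive. If $\lambda=(\lambda^1,\dots,\lambda^\ell)$, where
$\lambda^i$ is a weight of length $r_i$, we define
\[
\deg\lambda:=\sum_{i=1}^\ell e_i|\lambda^i|
=\sum_{i=1}^{\ell-1}w_i\bigl(\av(\lambda^i)+\av(\lambda^{i+1})\bigr).
\]

\begin{definition}\label{def:chain}
Such a $\lambda$ is an \defi{$m$-chain} if $0\leq|\lambda^1|<r_1$ and there are
integers $j_1,\dots,j_{\ell-1}\geq0$ with $\sum_ij_i\leq m$ and
$H^{j_i}(\lambda^i,\lambda^{i+1})\neq0$ for all $i$. A set of $m$-chains is
\defi{positive} if its nonzero members have positive degree and only finitely
many of its members have degree below any given bound.
\end{definition}

\begin{proposition}\label{prop:variety}
There are a factorial graded cosimplicial algebra $A$ and matrices
$\varphi_1,\dots,\varphi_\ell$ over $H^0(A)$, the entries of each being
homogeneous of a common positive degree, such that
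\[
0\longleftarrow F_0\otimes A^0\xleftarrow{\ \varphi_1\ }F_1\otimes A^0
\longleftarrow\cdots\xleftarrow{\ \varphi_\ell\ }F_\ell\otimes A^0
\longleftarrow0
\]
is exact and the following hold.
\begin{enumerate}[\rm (a)]
\item If the set of all $m$-chains is positive, then $A$ is $m$-positive.
\item The group $\SL(F_0)$ acts on $A$, compatibly with its action on the
matrices by change of basis in $F_0$. The invariants form a factorial graded
cosimplicial algebra $\overline A$, and $A^0$ is faithfully flat over
$\overline A{}^0$. If $\kk$ has characteristic zero and the set of $m$-chains
with $\lambda^1=0$ is positive, then $\overline A$ is $m$-positive.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X$ be the scheme of all tuples $\varphi=(\varphi_i\colon F_i\to F_{i-1})$
that form an exact complex. It is locally closed in an affine space. It
contains the point $\varphi^\circ$ for which $\varphi^\circ_i$ identifies the
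first summand of $F_i$ with the second summand of $F_{i-1}$ and vanishes on the
second summand of $F_i$. The group $\prod_i\GL(F_i)$ acts by
$(g\varphi)_i=g_{i-1}\varphi_ig_i^{-1}$. Over a local ring, every exact complex
with these ranks is isomorphic to $\varphi^\circ$. So the orbit map
$\prod_i\GL(F_i)\to X$ is a Zariski locally trivial torsor under the stabilizer
of $\varphi^\circ$, and $X$ is smooth and irreducible.

An element of the stabilizer is given by arbitrary $u_i\in\GL(\kk^{r_i})$ for
$1\leq i\leq\ell$, together with arbitrary maps $\kk^{r_i}\to\kk^{r_{i+1}}$.
Its component $g_i$ is block triangular with diagonal blocks $u_i$ and
$u_{i+1}$. Thus the tuples $(\det g_0,\dots,\det g_\ell)$ arising from the
stabilizer are exactly those with alternating product $1$. Consequently
\[
\delta(g\varphi^\circ):=\prod_i(\det g_i)^{(-1)^i}
\]
defines a unit $\delta$ on $X$. Moreover, if $Z\subseteq X$ is defined by
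$\delta=1$ and $\bG:=\prod_i\SL(F_i)$, then the orbit map $\bG\to Z$ is a
torsor under the subgroup $\bH$ of the stabilizer on which all $\det u_i$ equal
$1$. As a variety, $\bH$ is a product of special linear groups and an affine
space.

Let $A$ be the coordinate ring of the \v Cech nerve of $\bG\to Z$:
\[
A^p:=\kk[\bG\times_Z\cdots\times_Z\bG]\cong\kk[\bG\times\bH^p].
\]
Since $\bG$ is affine and $\bG\to Z$ is affine and faithfully flat,
$H^j(A)=H^j(Z,\cO_Z)$. The coordinate ring of a product of special linear
groups is a unique factorization domain with only constant units, and the two
projections $\bG\times_Z\bG\to\bG$ are trivial $\bH$-bundles. So $A$ is
factorial. The matrices $\varphi_i$ are those of the universal complex on $Z$.
The group $\SL(F_0)$ acts by left translation on $\bG$, and
\[
\overline A{}^p=\kk\Bigl[\prod_{i\geq1}\SL(F_i)\times\bH^p\Bigr].
\]
Hence $\overline A$ is factorial for the same reasons, and $A^0$ is a nonzero
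free $\overline A{}^0$-module.

To define the grading, set $N:=r_1\cdots r_\ell$. Let $\gamma(t)\in\bG$ act
trivially on $F_0$ and $F_\ell$, and by $t^{-Nw_i/r_i}$ and $t^{Nw_i/r_{i+1}}$
on the two summands of $F_i$ for $0<i<\ell$. Then
$\gamma(t)\varphi^\circ=(t^{Ne_i}\varphi_i^\circ)_i$. So the action
$g\mapsto g\gamma(t)$ of the multiplicative group on $\bG$ lifts its action
$\varphi\mapsto(t^{Ne_i}\varphi_i)_i$ on $Z$, and it commutes with left
translation. This grades $A$ and $\overline A$, and the entries of $\varphi_i$
have degree $Ne_i>0$. The same formula defines an action on $X$, for which
$\delta$ has degree zero.

We now bound the cohomology. Scaling $\varphi_1$ alone gives a second grading
$H^j(X,\cO_X)=\bigoplus_pH^j(X,\cO_X)_{[p]}$, in which the unit $\delta$ has
degree $r_1$. Multiplication by $\delta-1$ is therefore injective on each
$H^j(X,\cO_X)$, and the long exact sequence gives
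\begin{equation}\label{eq:slice}
H^j(Z,\cO_Z)\cong\bigoplus_{0\leq p<r_1}H^j(X,\cO_X)_{[p]} .
\end{equation}
This isomorphism respects the first grading and the action of $\SL(F_0)$.

Let $Y$ be the product, over $0<i<\ell$, of the Grassmannians of
$r_{i+1}$-dimensional subspaces of $F_i$. Write $\cS_i$ and $\cQ_i$ for the
tautological bundles, and set $\cS_0:=F_0\otimes\cO_Y$ and
$\cQ_\ell:=F_\ell\otimes\cO_Y$. Taking kernels defines a map $\pi\colon X\to Y$
which identifies $X$ with the bundle of tuples of isomorphisms
$\cQ_i\to\cS_{i-1}$. In particular, $\pi$ is affine.

By \cite[II.4.20]{Ja}, the ring $\kk[\GL(V)]$ has an exhaustive ascending
filtration, stable under left and right translation, whose quotients are the
modules $\nabla_xV\otimes\nabla_xV^*$, one for each weight $x$. Hence
$\pi_*\cO_X$ has an exhaustive filtration with one quotient
\[
\bigotimes_{i=1}^\ell\nabla_{\lambda^i}\cQ_i\otimes\nabla_{\lambda^i}\cS_{i-1}^*
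\]
for each $\lambda$. This quotient has degree $|\lambda^i|$ in $\varphi_i$, so
its degrees in our two gradings are $N\deg\lambda$ and $|\lambda^1|$. By the
K\"unneth formula, its $j$th cohomology is
\[
\nabla_{\lambda^1}F_0^*\otimes\nabla_{\lambda^\ell}F_\ell\otimes
\bigoplus_{j_1+\dots+j_{\ell-1}=j}\ \bigotimes_{i=1}^{\ell-1}
H^{j_i}(\lambda^i,\lambda^{i+1}).
\]
For $j\leq m$, it follows from \eqref{eq:slice} that $H^j(A)_d$ has an
exhaustive filtration by subquotients of these finite dimensional spaces, where
$\lambda$ runs over the $m$-chains with $N\deg\lambda=d$. The chain $\lambda=0$
contributes only the constants in $H^0$. This proves (a).

In characteristic zero, taking $\SL(F_0)$-invariants is exact. The module
$\nabla_{\lambda^1}F_0^*$ has nonzero invariants only if $\lambda^1$ is
constant, and then $0\leq|\lambda^1|<r_1$ forces $\lambda^1=0$. This proves (b).
\end{proof}

\section{Perfect modules with prescribed ranks}
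\label{sec:ranks}

In this section $\ell=n\geq4$ and $m=n-2$. Given an $m$-chain $\lambda$, we fix
$j_1,\dots,j_{n-1}$ as in Definition~\ref{def:chain}. Whenever $r_i>m$, we write
$\beta_i,h_i,P_i,D_i$ for the invariants of $\lambda^i$ defined in
\S\ref{sec:bundles}. There are $n-1$ numbers $j_i$ and their sum is at most
$n-2$, so at least one of them vanishes. This is the source of the positivity
in both of the following results.

\begin{proposition}\label{prop:charzero}
Suppose that $\kk$ has characteristic zero and that $r_i\geq4n$ for all $i$.
If $w_1=\dots=w_{n-1}=1$, then the set of $m$-chains is positive.
\end{proposition}

\begin{proof}
Set $g_i:=\beta_i+\beta_{i+1}$ and $G:=\sum_{i=1}^{n-1}g_i$. By
Lemma~\ref{lem:estimates}(b), we have $g_i\geq0$ and $|D_i-D_{i+1}|\leq mg_i$,
and also $D_i,D_{i+1}\leq mg_i$ when $j_i=0$. Since some $j_i$ vanishes, it
follows that
\begin{equation}\label{eq:DG}
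D_i\leq mG\quad\text{for all }i.
\end{equation}
Lemma~\ref{lem:estimates}(c) gives $\sum_{i=1}^{n-1}(D_i+D_{i+1})\leq2mG+2m$.
This sum is therefore at most $4mG$ if $G\geq1$, and the same bound holds for
$G=0$ by \eqref{eq:DG}. Now \eqref{eq:av} yields
\[
\deg\lambda\ \geq\ G-\frac{4mG}{4n}+\sum_{i=1}^ne_iP_i
\ =\ \frac{2G}{n}+\sum_{i=1}^ne_iP_i .
\]

If $\deg\lambda\leq0$, then all $g_i$, $P_i$, and $D_i$ vanish. So each
$\lambda^i$ is constant and $\beta_{i+1}=-\beta_i$. Since
$0\leq|\lambda^1|<r_1$, we get $\lambda=0$. In general, a bound on
$\deg\lambda$ bounds all $g_i$, $P_i$, and $D_i$. The condition on
$|\lambda^1|$ then bounds $\beta_1$, hence every $\beta_i$, and hence $\lambda$.
\end{proof}

\begin{proposition}\label{prop:anychar}
Suppose that $r_i\geq18n^2$ for $1<i<n$ and that $r_n\geq2$. If $w_1=3$,
$w_{n-1}=4$, and $w_i=9m$ for $2\leq i\leq n-2$, then the set of $m$-chains is
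positive.
\end{proposition}

\begin{proof}
Set $g_i:=\beta_i+\beta_{i+1}$ for $2\leq i\leq n-2$, and let
\[
g_1:=\av(\lambda^1)+\beta_2,\quad
g_{n-1}:=\av(\lambda^n)+\beta_{n-1},\quad
G:=\sum_{i=2}^{n-2}g_i,\quad
D:=\max_{2\leq i\leq n-1}D_i .
\]
By \eqref{eq:av},
\begin{equation}\label{eq:deg}
\deg\lambda=3g_1+4g_{n-1}+9mG+\sum_{i=2}^{n-1}e_i(P_i-D_i).
\end{equation}
By Lemma~\ref{lem:estimates}(b), the terms of $G$ are nonnegative and every
$D_i$ is at least $D-mG$. The last inequality in that statement then gives
\begin{equation}\label{eq:h}
j_2h_2\geq D-2mG\qquad\text{and}\qquad j_{n-2}h_{n-1}\geq D-2mG .
\end{equation}
By Lemma~\ref{lem:estimates}(a) and the assumption $r_n\geq2$,
\begin{equation}\label{eq:ends}
g_1\geq-D\qquad\text{and}\qquad g_{n-1}\geq-D/2 .
\end{equation}
Moreover, $g_1\geq h_2$ if $j_1=0$, and $g_{n-1}\geq h_{n-1}$ if $j_{n-1}=0$.

We claim that
\begin{equation}\label{eq:claim}
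3g_1+4g_{n-1}\geq D-8mG .
\end{equation}
Suppose first that $j_i=0$ for some $2\leq i\leq n-2$. Then $D\leq mG$, as in
\eqref{eq:DG}, and \eqref{eq:ends} gives $3g_1+4g_{n-1}\geq-5D\geq D-6mG$.
Otherwise the $n-3$ numbers $j_2,\dots,j_{n-2}$ are all positive. Since
$\sum_ij_i\leq n-2$, there are three possibilities, and in each we apply
\eqref{eq:h}.
\begin{enumerate}[\rm (1)]
\item If $(j_1,j_{n-1})=(0,1)$, then $j_2=1$, so
$3g_1+4g_{n-1}\geq3(D-2mG)-2D$.
\item If $(j_1,j_{n-1})=(1,0)$, then $j_{n-2}=1$, so
$3g_1+4g_{n-1}\geq-3D+4(D-2mG)$.
\item If $(j_1,j_{n-1})=(0,0)$, then $j_2\leq2$, so
$3g_1+4g_{n-1}\geq2h_2\geq D-2mG$.
\end{enumerate}
This proves \eqref{eq:claim}.

The sum in \eqref{eq:deg} has $m$ terms, and in each of them
$e_i\leq18m/(18n^2)=m/n^2$. Therefore
\[
\deg\lambda\ \geq\ mG+\Bigl(1-\frac{m^2}{n^2}\Bigr)D+\sum_{i=2}^{n-1}e_iP_i .
\]

Suppose that $\deg\lambda\leq0$. Then $G$, $D$, and the $P_i$ vanish, so
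$\lambda^2,\dots,\lambda^{n-1}$ are constant. By \eqref{eq:deg} and
\eqref{eq:ends}, $g_1=g_{n-1}=0$. Lemma~\ref{lem:estimates}(a) shows that the
largest entry of $\lambda^1$ is at most $-\beta_2=\av(\lambda^1)$. So
$\lambda^1$ is constant, and likewise $\lambda^n$. As before, $\lambda=0$.

Finally, a bound on $\deg\lambda$ bounds $G$, $D$, and the $P_i$. By
\eqref{eq:deg} and \eqref{eq:ends}, it also bounds $|g_1|$ and $|g_{n-1}|$.
Since $0\leq\av(\lambda^1)<1$, it bounds all $\beta_i$ and $\av(\lambda^n)$.
Lemma~\ref{lem:estimates}(a) bounds the largest entries of $\lambda^1$ and
$\lambda^n$ from above. Only finitely many $\lambda$ remain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (i), Propositions~\ref{prop:variety}(a) and~\ref{prop:charzero} provide
an $(n-2)$-positive factorial graded cosimplicial algebra, together with a
complex that satisfies the hypotheses of Proposition~\ref{prop:perfect} with
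$b_i=r_i+r_{i+1}$. That proposition gives $R$ and $M$. In case (ii) with
$r_n\geq2$, we use Proposition~\ref{prop:anychar} in the same way. If $r_n=1$,
then $r_1\geq2$, and we transpose the complex constructed for
$(r_n,\dots,r_1)$ before applying Proposition~\ref{prop:perfect}.
\end{proof}

\begin{remark}[Sharpness]\label{rmk:sharp}
Let $M$ be perfect of grade $n$ over any local ring $R$, and let
$\mathbf x=x_1,\dots,x_n$ be a regular sequence annihilating $M$. The \v Cech
complex on $\mathbf x$ has cohomology only in degree $n$. So if a finite free
complex in homological degrees $0,\dots,c$ becomes exact after inverting each
$x_i$, then it has no homology in degrees greater than $c-n$. The
Eagon--Northcott complex of a minimal presentation of $M$ is such a complex,
with $c=r_2+1$ and nonzero $H_0$. Hence $r_2\geq n-1$, and the threshold $4n$
in Theorem~\ref{thm:main}(i) cannot be lowered below $n-1$.

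The same observation shows that the dual of the resolution of $M$ resolves
$\Ext^n_R(M,R)$, so these two modules have the same annihilator. If
$r_1=r_n=1$, they are both cyclic and hence isomorphic. This forces
$r_i=r_{n+1-i}$, so the exception in Theorem~\ref{thm:main}(ii) cannot be
removed.
\end{remark}

\begin{remark}[Vector bundles on a punctured spectrum]
Horrocks phrased his problem in terms of vector bundles. To put our examples in
that form, localize at a prime that is minimal in the support of $M$. The
result is a perfect module of grade $n$ over a local unique factorization
domain, supported only at the closed point. Its syzygies are vector bundles on
the punctured spectrum, and their ranks are at most the original $r_i$.
\end{remark}

\section{High syzygies of rank two}
\label{sec:ranktwo}

A vector bundle of rank two with trivial determinant is self-dual. To prove
Theorem~\ref{thm:ranktwo}, we therefore construct half of the resolution and
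splice it with its dual. In this section $\kk$ has characteristic zero,
$s\geq2$, and
\[
n=2s+1,\qquad m=2s-1,\qquad \ell=s+1 .
\]
We take $r_1=2$ and $r_2=\dots=r_{s+1}=8n^2$, together with $w_1=1$ and
$w_2=\dots=w_s=n$.

\begin{proposition}\label{prop:half}
With these choices, the set of $m$-chains with $\lambda^1=0$ is positive.
\end{proposition}

\begin{proof}
Let $\lambda$ be such a chain, and define $j_i,\beta_i,P_i,D_i$ as in
\S\ref{sec:ranks}. For $2\leq i\leq s$ set $g_i:=\beta_i+\beta_{i+1}\geq0$, and
let $G$ be the sum of these numbers. Then
\begin{equation}\label{eq:deghalf}
\deg\lambda=\beta_2+nG+\sum_{i=2}^{s+1}e_i(P_i-D_i).
\end{equation}
Here $e_i\leq1/(4n)$, and Lemma~\ref{lem:estimates}(c) gives
$\sum_iD_i\leq\sum_{i=2}^s(D_i+D_{i+1})\leq2m(G+1)$. Hence
\begin{equation}\label{eq:lowhalf}
\deg\lambda\ \geq\ \beta_2+nG-\frac{G+1}{2}+\sum_{i=2}^{s+1}e_iP_i .
\end{equation}
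Lemma~\ref{lem:estimates}(c), applied to $x=(0,0)$ and $y=\lambda^2$, gives
$\beta_2\geq-m/2$. So a bound on $\deg\lambda$ bounds $\beta_2$, $G$, and all
$P_i$ and $D_i$, and it leaves only finitely many chains. It also follows from
\eqref{eq:lowhalf} that $\deg\lambda>0$ whenever $G\geq1$.

Suppose that $G=0$. By Lemma~\ref{lem:estimates}(b), the $D_i$ have a common
value $D$, and by Lemma~\ref{lem:estimates}(a),
\begin{equation}\label{eq:betaD}
2\beta_2+D\geq0 .
\end{equation}
If $D=0$, then $\beta_2\geq0$, and \eqref{eq:deghalf} shows that
$\deg\lambda>0$ unless $\lambda=0$. If $D>0$ and $\beta_2\geq1$, then
$\deg\lambda\geq1/2$ by \eqref{eq:lowhalf}.

It remains to exclude the case $D>0$ and $\beta_2\leq0$. Here the last entry of
$\lambda^2$ is negative, so the sequence \eqref{eq:nu} for the pair
$(\lambda^1,\lambda^2)$ begins with $(0,0,\nu_3)$, where $\nu_3>0$. By Bott's
theorem the numbers $-1$, $-2$, and $\nu_3-3$ are distinct. So $\nu_3\geq3$,
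and then $j_1\geq2$. If $\beta_2=0$, this gives $D\geq3$, while if $\beta_2<0$,
then $D\geq2$ by \eqref{eq:betaD}. In either case
Lemma~\ref{lem:estimates}(c) shows that $j_i\geq D\geq2$ for $2\leq i\leq s$.
Thus $\sum_ij_i\geq2s>m$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ranktwo}]
By Propositions~\ref{prop:variety}(b) and~\ref{prop:half}, the algebra
$\overline A$ is $(n-2)$-positive and factorial. Since $\dim F_0=2$, there is an
$\SL(F_0)$-invariant isomorphism $J\colon F_0\to F_0^*$. Set
$\psi:=\varphi_1^*J\varphi_1$, and consider the complex
\[
0\leftarrow F_{s+1}^*\xleftarrow{\varphi_{s+1}^*}\cdots
\xleftarrow{\varphi_2^*}F_1^*\xleftarrow{\ \psi\ }F_1
\xleftarrow{\varphi_2}\cdots\xleftarrow{\varphi_{s+1}}F_{s+1}\leftarrow0
\]
of length $n=2s+1$. The entries of each matrix are $\SL(F_0)$-invariant and
homogeneous of a common positive degree. Over $A^0$, the complex is obtained by
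splicing a split exact complex with its dual, so it is exact. By faithful
flatness it is exact over $\overline A{}^0$. Proposition~\ref{prop:perfect}
gives a perfect module $M$ of grade $2s+1$ with these Betti numbers, and
\[
r_{s+1}(M)=\dim F_1-\dim F_2+\cdots\pm\dim F_{s+1}=\dim F_0=2. \qedhere
\]
\end{proof}

\section{Total rank over rings of subexponential growth}
\label{sec:growth}

Walker \cite{Wa} compares the lengths of the homology of the symmetric and
exterior squares of a resolution. We make the same comparison with Hilbert
series.

\begin{proof}[Proof of Proposition~\ref{prop:growth}]
Let $\bF$ be the minimal graded free resolution of $M$, with graded Betti
numbers $b_{i,d}$. After a shift we may assume that $b_{i,d}=0$ for $d<0$. Set
$b:=\sum b_{i,d}$ and $K(t):=\sum(-1)^ib_{i,d}t^d$. For a graded module $L$, let
$H_L(t)$ denote its Hilbert series. Fix $0<t<1$. By the growth assumption, all
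of the series below converge at $t$.

We have $H_M(t)=K(t)H_R(t)$. If the regular sequence annihilating $M$ has
degrees $d_1,\dots,d_n$, then $M$ is a quotient of $b_0$ shifted copies of the
corresponding quotient of $R$. Hence
\[
0<K(t)\leq b_0\prod_{i=1}^n(1-t^{d_i}).
\]
So the polynomial $K$ vanishes at $1$ to some finite order $c\geq n$.

The signed transposition $\tau$ is an involution of the complex
$\bF\otimes_R\bF$. As $2$ is invertible, this complex is the direct sum of two
eigencomplexes of graded free modules. In a basis of tensors $u\otimes v$, each
pair $\{u\otimes v,v\otimes u\}$ with $u\neq v$ contributes equally to the two
summands. If $u$ has homological degree $i$ and internal degree $d$, then
$u\otimes u$ has degrees $2i$ and $2d$, and $\tau$ acts on it by $(-1)^i$. The
graded Euler characteristics of the two summands therefore differ by
$K(t^2)H_R(t)$.

This difference is at most the Hilbert series of the total homology of
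$\bF\otimes_R\bF$. That homology is a subquotient of $\bF\otimes_RM$, so
\[
K(t^2)H_R(t)\leq b\,H_M(t)=b\,K(t)H_R(t).
\]
Letting $t\to1$ gives $b\geq\lim K(t^2)/K(t)=2^c\geq2^n$.
\end{proof}

The proof of Theorem~\ref{thm:ranktwo} uses Bott's theorem in an essential way,
and the proof of Proposition~\ref{prop:growth} sees only the sum of the Betti
numbers. This leaves two questions.

\begin{question}
Does the syzygy theorem hold for perfect modules over every local ring of
positive characteristic?
\end{question}

\begin{question}
Can an inequality $b_i(M)\geq\binom ni$ fail for a graded perfect module of
grade $n$ over a locally finite algebra of subexponential growth?
\end{question}

\end{document}
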